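# A short proof of Lorenz's finiteness theorem for torus actions on affine PI-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorenz proved that a prime affine PI-algebra with a rational action of a torus $G$ has finitely many $G$-prime ideals if and only if its center is multiplicity free. We give a one-page proof. A multiplicity-free center bounds the dimensions of all weight spaces of the algebra, and this bound passes to every graded quotient. The only results needed are the Posner–Rowen theorem, Hilbert's basis theorem and Hilbert's Nullstellensatz.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Algebras are associative $k$-algebras with $1$, and *affine* means finitely generated.

Suppose that a torus $G\cong(k^\times)^d$ acts rationally by algebra automorphisms on $R$. We write $R_\lambda$ for the weight space of a character $\lambda\in\mathbb Z^d$. A proper $G$-stable ideal $P$ is *$G$-prime* if $IJ\subseteq P$ implies $I\subseteq P$ or $J\subseteq P$ for all $G$-stable ideals $I,J$.

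**Theorem.** *Let $R$ be a prime affine PI-algebra with center $Z$, and let a torus $G$ act rationally on $R$ by algebra automorphisms. The following are equivalent.*

1. *$R$ has only finitely many $G$-prime ideals.*
2. *$Z$ is multiplicity free: $\dim_k Z_\lambda\le 1$ for all $\lambda$.*
3. *$\sup_\lambda\dim_k R_\lambda<\infty$.*

*When they hold, $\dim_k R_\lambda\le n^2$ for all $\lambda$, where $n$ is the PI degree of $R$.*

### Previous work

For commutative $R$ the theorem is classical [1, II.3.3, Satz 5]. In general, the equivalence (1)⇔(2) is the main theorem of Lorenz [3, Theorem 2], and his is the only proof I know of.

That proof uses the theory of $G$-rational ideals [2, Proposition 14] to reduce finiteness to the $G$-rationality of every $G$-prime. Primes of maximal PI degree are handled by the Artin–Procesi theorem on Azumaya algebras. The others are handled by induction on the PI degree, through the trace ring. This step uses finiteness theorems for trace rings, Vonessen's theorem that the action on the trace ring is rational, and Bergman's lying over and incomparability theorems.

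Lorenz also remarks [3, §3.1] that bounded multiplicities make every $G$-prime $G$-rational. Together with [2, Proposition 14], this gives (3)⇒(1), although his proof of the theorem does not go through (3).

### What is new

The contribution of this note is the proof. The difficulty with condition (2) is that it does not visibly pass to quotients, because the center of $R/P$ can be larger than the image of $Z$. Two observations remove this difficulty.

* Condition (2) implies $\dim_k R_\lambda\le n^2$, by taking one homogeneous component of a linear relation. This bound does pass to quotients, so we never have to compare the centers of $R$ and $R/P$. Azumaya algebras, trace rings, lying over and the induction on PI degree all become unnecessary.
* A weight space of largest dimension yields an explicit nonzero element lying in every nonzero $G$-prime. This is the Lemma below, and it replaces the theory of $G$-rational ideals.

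No result of [2] or [3] is used, and the commutative case is not assumed.

## 2. Standard facts

### PI-algebras

We use three textbook facts. None of them involves a group or a grading.

**(P)** *Posner–Rowen* [5, 6]; see [4, 13.6.4–13.6.5]. Let $A$ be a prime algebra satisfying a polynomial identity of degree $e$. Let $Z$ be its center and $F$ the fraction field of $Z$. Then every nonzero ideal of $A$ contains a nonzero element of $Z$. Moreover, $A\otimes_ZF$ is a central simple $F$-algebra of dimension $n^2$, with $2n\le e$. The number $n$ is the *PI degree* of $A$.

**(N)** *Nullstellensatz* (Amitsur–Procesi); see [7, 6.3.3]. If $A$ is a prime affine PI-algebra and $0\ne a\in A$, then there is a surjective algebra homomorphism $\rho\colon A\to M_r(k)$, for some $r\ge1$, with $\rho(a)\neq0$.

**(A)** *Ascending chain condition* (Procesi); see [7, 6.3.36′]. An affine PI-algebra satisfies the ascending chain condition on semiprime ideals, that is, on intersections of prime ideals.

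For completeness, the appendix derives (N) and (A) from (P) and Hilbert's theorems. We also use the elementary fact that a nonzero central element of a prime ring is not a zero divisor.

### Gradings

A rational $G$-action is the same as a $\mathbb Z^d$-grading $R=\bigoplus_\lambda R_\lambda$. The $G$-stable subspaces are the graded ones. In particular, the center is graded.

*The $G$-primes are exactly the prime ideals that are graded*, which we call graded primes. A graded prime is clearly $G$-prime. Conversely, let $P$ be $G$-prime and let $a,b\in R/P$ be nonzero. Let $a',b'$ be their leading components in the lexicographic order on $\mathbb Z^d$. These generate nonzero graded ideals, so $a'rb'\ne0$ for some homogeneous $r$. This is the leading component of $arb$, so $arb\ne0$. Hence $P$ is prime.

If $M$ is any prime ideal, the largest graded ideal inside it is $M^*=\bigoplus_\lambda(M\cap R_\lambda)$. It is $G$-prime directly from the definition, so it is a graded prime.

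## 3. Proof of the theorem

**Lemma.** *Let $A$ be a prime $\mathbb Z^d$-graded PI-algebra with $\sup_\lambda\dim_kA_\lambda<\infty$. Then some nonzero element of $A$ lies in every nonzero graded prime.*

*Proof.* Choose $\lambda$ with $\dim_kA_\lambda$ maximal, and fix $0\ne a\in A_\lambda$. The degrees of the nonzero homogeneous central elements generate a subgroup of $\mathbb Z^d$. Choose finitely many such elements $z_1,\dots,z_s$ whose degrees already generate it, and put $c=z_1\cdots z_s$. Then $ca\neq0$. We show that $ca$ lies in every nonzero graded prime $P$.

By (P), the ideal $P$ contains a nonzero central element $z$. We may take $z$ homogeneous, since $P$ and the center are graded. Write $\deg z=\sum_i e_i\deg z_i$ with $e_i\in\mathbb Z$, and choose $m\ge\max(1,e_1,\dots,e_s)$. Then
$$
w=z\prod_i z_i^{\,m-e_i}
$$
is a nonzero central element of $P$, homogeneous of the same degree $\mu$ as $c^m$.

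Multiplication by $w$ is an injective map $A_\lambda\to A_{\lambda+\mu}$. By the choice of $\lambda$ it is also surjective. Hence
$$
c^ma\in A_{\lambda+\mu}=wA_\lambda\subseteq P .
$$
Since $c$ is central and $P$ is prime, $c\in P$ or $a\in P$. In either case $ca\in P$. ∎

**(2)⇒(3).** Take any $n^2+1$ elements $a_i\in R_\lambda$. By (P), after clearing denominators, there is a relation $\sum_i z_ia_i=0$ with $z_i\in Z$ not all zero. Choose a degree $\mu$ in which some $z_i$ has a nonzero component. By (2), $Z_\mu=kz$ for some $z\neq0$. So the degree $\mu$ component of $z_i$ is $\alpha_iz$, with $\alpha_i\in k$ not all zero. The degree $\lambda+\mu$ component of the relation reads
$$
z\sum_i\alpha_ia_i=0 .
$$
Cancelling $z$ shows that the $a_i$ are linearly dependent over $k$. Thus $\dim_kR_\lambda\le n^2$.

**(3)⇒(1).** Suppose that $R$ has infinitely many graded primes. By (A), we can choose an infinite set $X$ of graded primes whose intersection $I$ is maximal among the intersections of all such sets. By maximality,
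$$
\text{each element of } R\setminus I \text{ lies in only finitely many members of } X. \tag{$*$}
$$
The ideal $I$ is proper and graded. It is also prime: if $a,b\notin I$, then by $(*)$ some $P\in X$ contains neither $a$ nor $b$, so $aRb\not\subseteq P$ and hence $aRb\not\subseteq I$.

Since $\dim_k(R/I)_\lambda\le\dim_kR_\lambda$, the Lemma applies to $R/I$. It gives an element of $R\setminus I$ lying in every member of the infinite set $X\setminus\{I\}$. This contradicts $(*)$.

**(1)⇒(2).** Let $x,y\in Z_\lambda$ with $y\neq0$. Since $R$ is prime, its finitely many nonzero graded primes have a common element $c\ne0$. (Take $c=1$ if there are none.) By (N), there is a surjection $\rho\colon R\to M_r(k)$ with $\rho(cy)\ne0$.

The matrices $\rho(x)$ and $\rho(y)$ are scalar, and $\rho(y)\neq0$. So $x-\alpha y\in\ker\rho$ for some $\alpha\in k$. Being homogeneous, $x-\alpha y$ lies in the graded prime $(\ker\rho)^*$. This graded prime does not contain $c$, so it is zero. Hence $x=\alpha y$.

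This completes the proof of the theorem. ∎

**Remarks.** The bound $n^2$ is attained by $M_n(k)$ with the trivial action. The proof of (3)⇒(1) does not use that $R$ is prime.

Two of the steps adapt familiar ideas. The proof of (2)⇒(3) is a graded version of the fact from Galois descent that invariant vectors which are independent over the fixed field remain independent over the whole field. The proof of (1)⇒(2) is a graded version of the usual implications "locally closed ⇒ primitive ⇒ rational" of Dixmier–Mœglin theory.

## Appendix: (N) and (A) follow from (P)

These arguments are standard. By (P), a prime PI-algebra of PI degree $n$ embeds in $M_n(K)$ and spans it over $K$, where $K$ is an algebraic closure of the fraction field of its center.

*Proof of (N).* Embed $A\subseteq M_n(K)$ in this way, and choose a $K$-basis $b_1,\dots,b_{n^2}$ of $M_n(K)$ inside $A$. Let $\delta\ne0$ be the determinant of this basis with respect to the matrix units, and let $u$ be a nonzero entry of $a$. Let $C\subseteq K$ be the $k$-algebra generated by $(\delta u)^{-1}$ and the entries of a finite generating set of $A$. Then $A\subseteq M_n(C)$.

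Hilbert's Nullstellensatz gives a $k$-algebra homomorphism $C\to k$. Applying it to entries gives $\rho\colon A\to M_n(k)$. Since $u$ and $\delta$ are units of $C$, we have $\rho(a)\ne0$, and the $\rho(b_i)$ form a basis of $M_n(k)$. ∎

*Proof of (A).* Let $A$ be generated by $a_1,\dots,a_t$ and satisfy an identity of degree $e$. Put $m=e!$. The PI degree of every prime quotient of $A$ divides $m$. Using block diagonal embeddings, we see that each prime $P$ is the kernel of an algebra homomorphism $\rho_P\colon A\to M_m(K_P)$, for some field $K_P\supseteq k$.

Let $Y_1,\dots,Y_t$ be $m\times m$ matrices whose entries are independent commuting variables, and let $C$ be the polynomial ring over $k$ in these variables. For an ideal $I$ of $A$, let $\widehat I$ be the ideal of $C$ generated by the entries of all $f(Y_1,\dots,Y_t)$, where $f$ ranges over the noncommutative polynomials with $f(a_1,\dots,a_t)\in I$.

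Then $I\subseteq P$ if and only if the specialization $C\to K_P$ given by $Y_i\mapsto\rho_P(a_i)$ kills $\widehat I$. So $\widehat I$ determines the set of primes containing $I$. The inclusion-preserving map $I\mapsto\widehat I$ is therefore injective on semiprime ideals, and (A) follows from Hilbert's basis theorem for $C$. ∎
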